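\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[T]{Remark}
\newtheorem{Definition}{Definition}

\title[Optimal rates of mixing]{Optimal rates of mixing\\ for invertible systems with hyperbolic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
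For invertible systems with a hyperbolic product structure, Alves and Pinheiro bounded the correlations of the SRB measure in terms of the tail of the return time and of certain diameters. We show that under their hypotheses the diameters can be omitted and nothing is lost from the tail. In particular, a tail $e^{-cn^\zeta}$, $0<\zeta<1$, gives the optimal rate $n^{1-\zeta}e^{-cn^\zeta}$. If the unstable leaves are only weakly contracted in the past, the constant $c$ may drop. We find its optimal replacement, and we prove that it does not drop for $C^\infty$ diffeomorphisms with positive exponents along the leaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The speed at which a map $f$ with an invariant probability measure $\mu$ forgets its initial state is measured by the \emph{correlation function}
\[
\cc_n(\varphi,\psi;\mu)=\left|\int(\varphi\circ f^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\right|.
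\]
Young \cite{Y1,Y2} related it to the distribution of a return time $R$ to a region with a Markov structure. For non-invertible maps this relation is known in sharp form. Gou\"ezel \cite{G} proved that a tail $\leb\{R>n\}\lesssim t_n$ gives the rate $\sum_{j\ge n}t_j$ for a large class of sequences, including the stretched exponential ones.

Invertible maps with slowly decaying tails were treated by Alves and Pinheiro \cite[Theorem~B]{AP}. For $\eta$-H\"older observables, and tails $n^{-\alpha}$ and $e^{-cn^\zeta}$ respectively, they obtained
\begin{equation}\label{eq.AP}
\cc_n\lesssim\max\{n^{1-\alpha},\delta_n^\eta\}
\quad\text{and}\quad
\cc_n\lesssim\max\{e^{-c'n^\zeta},\delta_n^\eta\}.
\end{equation}
Here $c'>0$ is unspecified, and $\delta_n$ is a diameter that has to be estimated separately. Later work replaces $\delta_n$ by uniform assumptions on the leaves. Alves and Azevedo \cite{AA} assume polynomial contraction. Melbourne and Terhesiu \cite[Appendix~B]{MT} and Korepanov, Kosloff and Melbourne \cite[Theorem~2.10]{KKM} assume contraction that is exponential in the number of returns. Using an argument of Gou\"ezel based on \cite{CG}, they reach the rate $n^{1-\alpha}$, which is sharp \cite{BMT}. In the stretched exponential case their estimate deteriorates in the passage to invertible maps: the rate stated in \cite{MT} is $n^{1+\ve}e^{-\frac12cn^\zeta}$.

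Here we remove both defects of \eqref{eq.AP}. Under the hypotheses of \cite{AP}, and also under the contraction assumed in \cite{MT,KKM}, correlations decay like the summed tail. We then determine what survives when the unstable leaves are only weakly contracted in the past. In that case the constant $c$ can really be lost, and smoothness matters.

\subsection{Hyperbolic structures}

Let $f\colon M\to M$ be an injective measurable map of a Riemannian manifold. As in \cite{AP}, we consider two \emph{continuous families} $\Gamma^s$, $\Gamma^u$ of embedded $C^1$ disks, called leaves. This means that the disks in each family are pairwise disjoint and depend continuously, in the $C^1$ topology, on a parameter in a compact metric space. Each stable leaf meets each unstable leaf transversally in exactly one point. The set $\Lambda$ of these points is homeomorphic to $\Gamma^u\times\Gamma^s$. An \emph{$s$-subset} is the intersection of $\Lambda$ with a union of stable leaves. We write $\gamma^s(x)$, $\gamma^u(x)$ for the leaves through $x$, and $\leb_\gamma$ for the volume on a leaf $\gamma$.

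\begin{enumerate}
\item[\bf(P$_1$)] \emph{Markov.} There are pairwise disjoint $s$-subsets $\Lambda_i$, covering each $\Lambda\cap\gamma$, $\gamma\in\Gamma^u$, up to a null set, and integers $R_i\ge1$ such that $f^\ell|\Lambda_i$ is continuous for $\ell\le R_i$. For $x\in\Lambda_i$ and $x'=f^{R_i}x$, the map $f^{R_i}$ sends $\gamma^s(x)$ into $\gamma^s(x')$, a subdisk of $\gamma^u(x)$ diffeomorphically onto $\gamma^u(x')$, and $\Lambda_i\cap\gamma^u(x)$ onto $\Lambda\cap\gamma^u(x')$.
\end{enumerate}
Put $R=R_i$ on $\Lambda_i$, and let $S_k$ be the time of the $k$th return. The \emph{separation time} $s(x,y)$ is the least $k\ge0$ for which $(f^R)^kx$ and $(f^R)^ky$ lie in different sets $\Lambda_i$. The remaining conditions involve constants $C>0$ and $0<\beta<1$.
\begin{enumerate}
\item[\bf(P$_2$)] \emph{Stable contraction.} If $y\in\gamma^s(x)$ and $n\ge S_k(x)$, then $\dist(f^nx,f^ny)\le C\beta^k$.
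\item[\bf(P$_3$)] \emph{Stable holonomy.} For the holonomy $\Theta\colon\gamma'\cap\Lambda\to\gamma\cap\Lambda$ between two unstable leaves, $\Theta_*\leb_{\gamma'}$ has density $u(x)=\prod_{j\ge0}\det Df^u(f^jx)/\det Df^u(f^j\Theta^{-1}x)$, and $\log(u(x)/u(y))\le C\beta^{s(x,y)}$.
\item[\bf(P$_4$)] \emph{Distortion.} For $\gamma\in\Gamma^u$ and $x,y\in\Lambda_i\cap\gamma$,
\[
\log\frac{\det D(f^R)^u(x)}{\det D(f^R)^u(y)}\le C\beta^{s(f^Rx,f^Ry)}.
\]
\end{enumerate}
The superscript $u$ denotes restriction to unstable leaves and their images.

Throughout the paper we assume (P$_1$)--(P$_4$), that $\gcd\{R_i\}=1$, that $\leb_\gamma(\Lambda)>0$, and that $R$ is $\leb_\gamma$-integrable. We denote by $\mu$ the associated SRB measure, whose construction is recalled in Section~\ref{se.measure}.

\begin{Definition}
A leaf $\gamma$ is an \emph{unstable manifold} if $\dist(f^{-n}x,f^{-n}y)\to0$ exponentially fast for each pair $x,y\in\gamma$. The constants may depend on $x$ and $y$.
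\end{Definition}

\begin{Remark}
In \cite{AP} it is part of the definition of the structure that every leaf of $\Gamma^u$ is an unstable manifold. We state this requirement separately when we use it. Our (P$_2$) is weaker than the one in \cite{AP}, which has $\beta^n$ in place of $\beta^k$. The continuity made explicit in (P$_1$) is automatic for diffeomorphisms.
\end{Remark}

\subsection{Diameters and recovery times}

A word $w=i_1\cdots i_k$ has \emph{length} $|w|=k$ and \emph{duration} $h(w)=R_{i_1}+\dots+R_{i_k}$. Let $\Lambda_w$ be the set of points whose itinerary under $f^R$ begins with $w$. A \emph{marked word} is a pair $(w,\ell)$ with $k\ge1$ and $0\le\ell<R_{i_1}$, and its \emph{time} is $h(w)-\ell$. In this notation the diameter in \eqref{eq.AP} is
\[
\delta_n=\sup\big\{\diam f^\ell(\Lambda_w\cap\gamma):\ \gamma\in\Gamma^u,\ (w,\ell)\text{ has time greater than }n\big\}.
\]
We also use two Lipschitz constants of backward iterates:
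\[
A(w)=\sup_{\substack{\gamma\in\Gamma^u\\ x\ne y\in\Lambda_w\cap\gamma}}\log\frac{\dist(x,y)}{\dist(f^{h(w)}x,f^{h(w)}y)},
\qquad
B_i=\sup_{\substack{\gamma\in\Gamma^u,\ 0\le\ell\le R_i\\ x\ne y\in\Lambda_i\cap\gamma}}\log\frac{\dist(f^\ell x,f^\ell y)}{\dist(f^{R_i}x,f^{R_i}y)}.
\]
We have $B_i\ge\max\{0,A(i)\}$ and $A(vw)\le A(v)+A(w)$. Put $B=B_i$ on $\Lambda_i$, and let $w_k(x)$ be the first $k$ letters of the itinerary of $x$. If $B$ is integrable, Kingman's theorem shows that
\[
\chi=-\lim_{k\to\infty}\frac{A(w_k(x))}{S_k(x)}\in(-\infty,\infty]
\]
exists and is constant almost everywhere. This is the typical rate of expansion along the leaves. For $0<\lambda<\chi$ we think of $B/\lambda$ as a \emph{recovery time}: the time needed to undo the contraction that a leaf suffers before it returns.

\subsection{Main results}

Let $H_\eta$, $0<\eta\le1$, be the space of bounded $\eta$-H\"older functions on $M$. We write $a_n\lesssim b_n$ if $|a_n|\le Cb_n$ for some $C$ and all $n$, and $a_n\approx b_n$ if also $b_n\lesssim a_n$.

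\begin{Definition}
A sequence $r_n>0$ is a \emph{subexponential rate} if $r_n\approx P\{X>n\}$ for a random variable $X$ with values in $\mathbb N$ such that two independent copies satisfy $P\{X_1+X_2>n\}\sim2P\{X>n\}$.
\end{Definition}

Examples are $e^{-cn^\zeta}$ and $n^{1-\zeta}e^{-cn^\zeta}$ with $0<\zeta<1$, and all regularly varying sequences decreasing to $0$; see \cite[Chapter~3]{FKZ}. From now on $r_n$ denotes a subexponential rate.

\begin{maintheorem}\label{th.A}
Let $\sum_{j\ge n}\leb_\gamma\{R>j\}\lesssim r_n$, and assume one of the following:
\begin{enumerate}
\item[(i)] every leaf of $\Gamma^u$ is an unstable manifold;
\item[(ii)] $\diam f^\ell(\Lambda_w\cap\gamma)\le C\beta^{|w|}$ for all marked words $(w,\ell)$ and all $\gamma\in\Gamma^u$;
\item[(iii)] $\delta_n^\eta\lesssim r_n$.
\end{enumerate}
Then $\cc_n(\varphi,\psi;\mu)\lesssim r_n$ for all $\varphi,\psi\in H_\eta$. In particular, under \emph{(i)} or \emph{(ii)},
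\begin{enumerate}
\item if $\leb_\gamma\{R>n\}\lesssim n^{-\alpha}$ with $\alpha>1$, then $\cc_n(\varphi,\psi;\mu)\lesssim n^{1-\alpha}$;
\item if $\leb_\gamma\{R>n\}\lesssim e^{-cn^\zeta}$ with $0<\zeta<1$, then $\cc_n(\varphi,\psi;\mu)\lesssim n^{1-\zeta}e^{-cn^\zeta}$.
\end{enumerate}
\end{maintheorem}

Case (i) is the setting of \cite[Theorem~B]{AP}. Condition (ii) follows from the assumptions in \cite{MT,KKM}; in that case item (1) is known, and item (2) removes the factor $\frac12$ in \cite{MT}.

Condition (i) can fail because of a few exceptional leaves. This already happens in the intermittent solenoid of \cite{AP}, which satisfies (ii), but where the leaf of the indifferent fixed point is contracted only polynomially. The next result puts no condition on the past of individual leaves. It says that the recovery time should be added to the return time.

\begin{maintheorem}\label{th.B}
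Let $B$ be integrable and $0<\lambda<\chi$. If $\sum_{j\ge n}\leb_\gamma\{R+B/\lambda>j\}\lesssim r_n$, then $\cc_n(\varphi,\psi;\mu)\lesssim r_n$ for all $\varphi,\psi\in H_\eta$.

In particular, if $B\le LR+C$ for some $L\ge0$, if $\chi>0$, and if $\leb_\gamma\{R>n\}\lesssim e^{-cn^\zeta}$ with $0<\zeta<1$, then
\[
\cc_n(\varphi,\psi;\mu)\lesssim e^{-c'n^\zeta}\quad\text{for every}\quad c'<c\,(1+L/\chi)^{-\zeta}.
\]
\end{maintheorem}

\begin{Remark}\label{re.exp}
Theorems~\ref{th.A} and~\ref{th.B} and their proofs remain valid if ``$\lesssim r_n$'' is read everywhere as ``decays exponentially fast''. Thus $\delta_n$ can also be deleted from \eqref{eq.AP} when $\zeta=1$.
\end{Remark}

For smooth maps the factor $(1+L/\chi)^{-\zeta}$ disappears as soon as each leaf shrinks in the past, however slowly and with no uniformity.

\begin{maintheorem}\label{th.C}
Let $f$ be a $C^\infty$ diffeomorphism of a compact manifold, with $\diam f^{-n}\gamma\to0$ for each $\gamma\in\Gamma^u$ and $\inf_\gamma\leb_\gamma(\Lambda)>0$. Assume that the Lyapunov exponents of $\mu$ along $\Gamma^u$ are positive and that almost every unstable leaf is $C^\infty$, as is the case for Pesin unstable disks. If $\leb_\gamma\{R>n\}\lesssim e^{-cn^\zeta}$ with $0<\zeta<1$, then $\cc_n(\varphi,\psi;\mu)\lesssim e^{-c'n^\zeta}$ for every $c'<c$ and all $\varphi,\psi\in H_\eta$.
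\end{maintheorem}

\subsection{Examples}

The stretched exponential rates in Theorems~\ref{th.A} and~\ref{th.B} cannot be improved. Our examples are maps of the two-torus with countably many smooth pieces. As usual for baker's maps, the boundaries of the pieces are disregarded. The examples satisfy (P$_2$) in the stronger form of \cite{AP}.

\begin{maintheorem}\label{th.D}
Let $c>0$, $0<\zeta<1$ and $L>0$. There are two piecewise smooth maps with hyperbolic structures, both having $\leb_\gamma\{R>n\}\approx e^{-cn^\zeta}$, with the following properties.
\begin{enumerate}
\item The first satisfies \emph{(i)}, \emph{(ii)} and \emph{(iii)}, and for some $\varphi\in C^\infty$
\[
\limsup_{n\to\infty}\frac{\cc_n(\varphi,\varphi;\mu)}{n^{1-\zeta}e^{-cn^\zeta}}>0 .
\]
\item The second has $\delta_n\to0$, $B\le LR+C$, and $\chi\in(0,\infty)$ independent of $L$. For some $\varphi,\psi\in C^\infty$
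\[
\limsup_{n\to\infty}n^{-\zeta}\log\cc_n(\varphi,\psi;\mu)=-c\,(1+L/\chi)^{-\zeta}.
\]
\end{enumerate}
\end{maintheorem}

In the second example all unstable leaves shrink uniformly in the past. Hence the exponential speed cannot be dropped from (i), and Theorem~\ref{th.C} fails for piecewise smooth maps. We do not know whether $c$ can drop for a diffeomorphism of finite smoothness.

\section{Induced schemes}

From now on $C$ denotes constants that may change from line to line. They may depend on the system and on the observables, but not on times or leaves.

\subsection{The quotient and the invariant measure}\label{se.measure}

The map $f^R$ induces a map $G$ on the space $\bar\Lambda=\Gamma^s$ of stable leaves. We identify $s$-subsets with subsets of $\bar\Lambda$, and functions on $\bar\Lambda$ with functions constant on stable leaves. The inverse branch $g_w\colon\bar\Lambda\to\Lambda_w$ of $G^{|w|}$ is continuous, and $g_{vw}=g_v\circ g_w$.

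By \cite[Section~2.1]{AP}, there is a probability measure $m$ on $\bar\Lambda$ with two properties. First, its copy $m_\gamma$ on any $\gamma\cap\Lambda$ is equivalent to the normalized volume on that set, with density between $C^{-1}$ and $C$. Second, the Jacobian $J$ of $G$ satisfies $|\log J(g_ix)-\log J(g_iy)|\le C_1\beta^{s(x,y)}$. We write $m_w=m(\Lambda_w)$.

Let $\cl_ig=(g/J)\circ g_i$ and $\cl_w=\cl_{i_k}\cdots\cl_{i_1}$. Denote by $\gamma w$ the unstable leaf containing $f^{h(w)}(\Lambda_w\cap\gamma)$. Then
\begin{equation}\label{eq.push}
f^{h(w)}_*\big(g\,m_\gamma|\Lambda_w\big)=(\cl_wg)\,m_{\gamma w}.
\end{equation}
Let $\cb$ be the space of functions on $\bar\Lambda$ with finite norm $\|g\|=\sup|g|+\sup|g(x)-g(y)|\beta^{-s(x,y)}$, and put
\[
\ck=\big\{g>0:\ |\log g(x)-\log g(y)|\le K\beta^{s(x,y)}\big\}.
\]
The map $G$ has an ergodic invariant probability measure $\bar\nu=\rho_*m$, and $\rho_*\in\ck$ for large $K$; see \cite{Y1,KKM}. Fix such a $K$ with $\beta K+C_1<K$. Then $\cl_i\ck\subset\ck$. Hence, for every probability density $\rho\in\ck$ and every measurable $E$,
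\begin{equation}\label{eq.gibbs}
\|\cl_w\rho\|\le Cm_w,\qquad
e^{-K}m_w\,m(E)\le m(\Lambda_w\cap G^{-|w|}E)\le e^Km_w\,m(E).
\end{equation}

Let $\Omega$ be the space of left-infinite sequences of letters, with the product topology. It is completely metrizable. The maps $\gamma\mapsto\gamma w$ are continuous, and by (P$_2$) the diameter of the compact set $\Gamma^uw$ tends to $0$ uniformly as $|w|\to\infty$. Therefore, as $w$ runs through the suffixes of $\omega\in\Omega$, these sets decrease to a single leaf $\gamma_\omega$. This leaf depends continuously on $\omega$, and $\gamma_\omega w=\gamma_{\omega w}$. Let $[\omega,x]$ be the point of $\gamma_\omega$ on the stable leaf $x$. Then
\begin{equation}\label{eq.back}
f^{-h(w)}[\omega w,x]=[\omega,g_wx].
\end{equation}
The natural extension of $\bar\nu$ is a measure on $\Omega\times\bar\Lambda$. Its image $\nu$ under $[\cdot,\cdot]$ is the $f^R$-invariant lift of $\bar\nu$, and
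\[
\mu=\frac1{\bar R}\sum_{\ell\ge0}f^\ell_*\big(\nu|\{R>\ell\}\big),\qquad \bar R=\int R\,d\nu .
\]
Only the leaves $\gamma_\omega$ carry mass. In Sections~2--5 we use these leaves only, also in the definitions of $A$, $B$ and $\delta_n$. This can only weaken the hypotheses of the theorems.

\subsection{Tail estimates}

Let $\ca$ be the space of real sequences $(a_n)_{n\ge0}$ with $\sum_{j\ge n}|a_j|\lesssim r_n$. We assume from now on that
\begin{equation}\label{eq.tail}
\big(m\{R>n\}\big)_{n\ge0}\in\ca .
\end{equation}
The next two lemmas contain all that we use about $r_n$. They are versions of classical results \cite{CNW,V}, and are proved in the Appendix.

\begin{Lemma}\label{le.alg}
\begin{enumerate}
\item The space $\ca$ is closed under convolution and contains the exponentially decaying sequences. If $a\in\ca$ and $x_n\lesssim r_n$, then $(a*x)_n\lesssim r_n$.
\item If $a\in\ca$ and $\sum|a_n|<1$, then $\sum_{k\ge0}a^{*k}\in\ca$.
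\item If $a\in\ca$ and $\sum a_nz^n\ne0$ for $|z|\le1$, then $a$ has a convolution inverse in $\ca$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{le.walk}
Let $Y,Y_1,Y_2,\dots$ be integer valued random variables such that $(P\{Y>n\})_{n\ge0}\in\ca$ and $P\{Y_j>t\mid Y_1,\dots,Y_{j-1}\}\le P\{Y>t\}$ for all $j$ and $t$. Put $\Sigma_k=Y_1+\dots+Y_k$.
\begin{enumerate}
\item If $Y\ge0$ and $0<\theta<1$, then $\big(\sum_k\theta^kP\{\Sigma_k>n\}\big)_{n\ge0}\in\ca$.
\item If $EY<0$, then $P\{\sup_k\Sigma_k>n\}\lesssim r_n$.
\end{enumerate}
\end{Lemma}

By \eqref{eq.gibbs}, the first item applies to the successive return times, with $P\{Y>n\}=\min\{1,e^Km\{R>n\}\}$. Thus
\begin{equation}\label{eq.geom}
\Big(\sum_{k\ge1}\theta^km\{S_k>n\}\Big)_{n\ge0}\in\ca\qquad\text{for }0<\theta<1 .
\end{equation}

\subsection{Regeneration}

We split a density into pieces, each of which becomes constant after some number of returns. The splitting step comes from \cite{KKM}. Its use to produce independent excursions is due to Korepanov \cite{K}.

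\begin{Lemma}\label{le.split}
There are linear operators $\Pi_w$ on $\cb$, indexed by the nonempty words, such that:
\begin{enumerate}
\item $\Pi_wg$ vanishes outside $\Lambda_w$, and $\cl_w\Pi_wg$ is constant;
\item $g=\sum_w\Pi_wg$ in $L^1(m)$, and $|\Pi_wg|\le C\|g\|\,\Pi_w1$;
\item $p_n=\sum_{h(w)=n}\int\Pi_w1\,dm$ is an aperiodic probability distribution, and the sequence $q_n=\sum_{j>n}p_j$ belongs to $\ca$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $\xi>0$ with $\beta K+C_1\le K(1-\xi e^K)$, and put $\cm_ig=\cl_ig-\xi\int\cl_ig\,dm$. If $g\in\ck$, then $\log\cl_ig$ has Lipschitz constant at most $\beta K+C_1$, and $\cl_ig\ge e^{-K}\int\cl_ig\,dm$. By the mean value theorem, subtracting the constant multiplies this Lipschitz constant by at most $(1-\xi e^K)^{-1}$. So $\cm_i\ck\subset\ck$.

Let $\cm_w=\cm_{i_k}\cdots\cm_{i_1}$. Define $\Pi'_wg$ and $\Pi_{wi}g$, supported on $\Lambda_w$ and $\Lambda_{wi}$ respectively, by
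\[
\cl_w\Pi'_wg=\cm_wg,\qquad \cl_{wi}\Pi_{wi}g=\xi\int\cl_i\cm_wg\,dm .
\]
For the empty word, $\Pi'_wg=g$. We have $\Pi'_wg=\sum_i(\Pi_{wi}g+\Pi'_{wi}g)$. If $g\in\ck$, all these functions are nonnegative and $\sum_{|w|=k}\int\Pi'_wg\,dm=(1-\xi)^k\int g\,dm$, so $g=\sum_w\Pi_wg$. For nonzero $g\in\cb$, the functions $(1+K^{-1})\|g\|\pm g$ belong to $\ck$. This proves (1) and (2).

Now draw letters at random, choosing $i$ after the word $w$ with probability
\[
\int_{\Lambda_i}\cm_w1\,dm\Big/\int\cm_w1\,dm\le e^Km_i .
\]
Then $\int\Pi_w1\,dm$ is $\xi(1-\xi)^{|w|-1}$ times the probability of starting with $w$. Hence $q_n=\sum_k\xi(1-\xi)^{k-1}P\{\Sigma_k>n\}$, where $\Sigma_k$ is the duration of the first $k$ letters, and Lemma~\ref{le.walk}(1) gives $q\in\ca$. Aperiodicity follows from $p_{R_i}\ge\xi m_i>0$.
\end{proof}

Fix $\varphi\in H_\eta$ and a leaf $\gamma_0$, and put
\[
a_n(g,\gamma)=\int g\cdot\varphi\circ f^n\,dm_\gamma,\qquad a_n=a_n(1,\gamma_0).
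\]

\begin{Proposition}\label{pr.leaf}
The sequence $a_n$ has a limit $a_\infty$, and $a_n-a_\infty\lesssim r_n$. There is $\kappa\in\ca$ such that
\[
\Big|a_n(g,\gamma)-a_n\int g\,dm\Big|\le\|g\|\,\kappa_n\qquad\text{for all $g\in\cb$, all $\gamma$ and all $n\ge0$.}
\]
\end{Proposition}

\begin{proof}
By (P$_2$) we have $|a_n(1,\gamma)-a_n|\le e_n$, where $e_n=C\sum_{k\ge1}\beta^{\eta k}m\{S_k>n\}$. By \eqref{eq.geom}, $e\in\ca$. Let $p^g_n=\sum_{h(w)=n}\int\Pi_wg\,dm$ and $q^g_n=\sum_{j>n}p^g_j$, so that $|q^g|\le C\|g\|q$.

Insert $g=\sum\Pi_wg$ in $a_n(g,\gamma)$. By \eqref{eq.push}, a word with $h(w)\le n$ contributes $a_{n-h(w)}(1,\gamma w)\int\Pi_wg\,dm$. The other words contribute at most $C\|g\|q_n$ in total. Therefore
\begin{equation}\label{eq.renewal}
a(g,\gamma)=p^g*a+b(g,\gamma),\qquad |b(g,\gamma)|\le C\|g\|\,(q+p*e).
\end{equation}
Identify sequences with formal power series in $z$. Then $p^g=\int g\,dm-(1-z)q^g$. For $g=1$ and $\gamma=\gamma_0$, equation \eqref{eq.renewal} becomes
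\[
q\cdot(1-z)a=b(1,\gamma_0)\in\ca .
\]
Since $p$ is aperiodic, $q(z)=(1-p(z))/(1-z)$ has no zero in the closed unit disk. Lemma~\ref{le.alg}(3) shows that the sequence of increments $a'=(1-z)a$ belongs to $\ca$. This is the first assertion. For general $g$ and $\gamma$, equation \eqref{eq.renewal} gives
\[
a(g,\gamma)-a\int g\,dm=b(g,\gamma)-q^g*a' ,
\]
and we may take $\kappa=C(q+p*e+q*|a'|)$.
\end{proof}

\section{Correlations of the original map}

We now reduce Theorems~\ref{th.A}, \ref{th.B} and~\ref{th.C} to an estimate on diameters \emph{in the mean}. For a marked word $(w,\ell)$ let
\[
\Delta_\gamma(w,\ell)=\operatorname*{ess\,sup}_{x,y\in\Lambda_w\cap\gamma}\min\big\{1,\dist(f^\ell x,f^\ell y)^\eta\big\},
\]
and define
\[
d_n(\gamma)=\sum_{h(w)-\ell=n}m_w\,\Delta_\gamma(w,\ell),\qquad
D_n=\sum_{|u|=n}\bar\nu(\Lambda_u)\,d_n(\gamma_0u).
\]
A point $x$ and a level $\ell<R(x)$ determine at most one marked word of time $n$. Hence
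\begin{equation}\label{eq.mass}
\sum_{h(w)-\ell=n}m_w\le\int R\,dm .
\end{equation}

\begin{Proposition}\label{pr.main}
If \eqref{eq.tail} holds and $D_n\lesssim r_n$ for some leaf $\gamma_0$, then $\cc_n(\varphi,\psi;\mu)\lesssim r_n$ for all $\varphi,\psi\in H_\eta$.
\end{Proposition}

In \cite{AP} the observables are discretized once, at a depth proportional to $n$, and this costs a fixed fraction of the available time. We use a martingale decomposition over all depths instead.

\begin{proof}
Subtracting a constant from $\varphi$, we may assume that $a_\infty=0$. Put
\[
\Phi_n=\sum_{\ell<R}(\psi\circ f^\ell)(\varphi\circ f^{n+\ell}).
\]
In the first two steps we show that there is $\kappa'\in\ca$ such that, for every leaf $\gamma$ and every probability density $\rho\in\ck$,
\begin{equation}\label{eq.I}
\Big|\int\Phi_n\,\rho\,dm_\gamma\Big|\le Cr_n+\sum_{t=1}^nd_t(\gamma)\,\kappa'_{n-t}.
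\end{equation}

\subsubsection*{Step 1}
The levels with $R-\ell>n$ contribute at most $C\int(R-n)^+dm\lesssim r_n$. Consider a level with $R(x)-\ell\le n$. Let $\psi_{w,\ell}$ be the mean of $\psi\circ f^\ell$ on $\Lambda_w\cap\gamma$ with respect to $\rho\,m_\gamma$. Let $k\ge1$ be the largest integer with $S_k(x)-\ell\le n$, and write $w_j=w_j(x)$. Then
\begin{equation}\label{eq.tele}
\psi(f^\ell x)=\psi_{w_1,\ell}+\sum_{j=1}^k\big(\psi_{w_{j+1},\ell}-\psi_{w_j,\ell}\big)+\big(\psi(f^\ell x)-\psi_{w_{k+1},\ell}\big).
\end{equation}

\subsubsection*{Step 2}
We estimate the contributions of the three parts of \eqref{eq.tele}.

In the first part, a marked letter $(i,\ell)$ of time $t\le n$ contributes $\psi_{i,\ell}\,a_{n-t}(\cl_i\rho,\gamma i)$. By Proposition~\ref{pr.leaf}, \eqref{eq.gibbs} and Lemma~\ref{le.alg}(1), the total is at most
\[
C\sum_{t=1}^n m\{R\ge t\}\big(|a_{n-t}|+\kappa_{n-t}\big)\lesssim r_n .
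\]

In the second part, a marked word $(w,\ell)$ of time $t\le n$ contributes $a_{n-t}(g,\gamma w)$, where
\[
g=\cl_w\rho\cdot\sum_i(\psi_{wi,\ell}-\psi_{w,\ell})\mathbf 1_{\Lambda_i}.
\]
This function has integral zero. Its second factor is constant on each $\Lambda_i$ and bounded by $C\Delta_\gamma(w,\ell)$, so $\|g\|\le Cm_w\Delta_\gamma(w,\ell)$. By Proposition~\ref{pr.leaf}, the total is at most $C\sum_td_t(\gamma)\kappa_{n-t}$.

The third part is almost everywhere bounded by $C\Delta_\gamma(w_k,\ell)$. If $(w_k,\ell)$ has time $t$, then the next return time exceeds $n-t$. By \eqref{eq.gibbs}, the total is at most $C\sum_td_t(\gamma)\,m\{R>n-t\}$. This proves \eqref{eq.I}.

\subsubsection*{Step 3}
For $x\in\Lambda$ let $\hat x=\gamma^s(x)\cap\gamma_0$. By (P$_2$), the values of $\Phi_n$ at $(f^R)^kx$ and $(f^R)^k\hat x$ differ by at most $C\beta^{\eta k}R((f^R)^kx)$. The invariance of $\nu$ and \eqref{eq.push} give
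\[
\int\Phi_n\,d\nu=\lim_{k\to\infty}\int\Phi_n\circ(f^R)^k\,\rho_*\,dm_{\gamma_0}
=\lim_{k\to\infty}\sum_{|u|=k}\int\Phi_n\,\cl_u\rho_*\,dm_{\gamma_0u}.
\]
Here $\cl_u\rho_*$ belongs to $\ck$ and has integral $\bar\nu(\Lambda_u)$.

By (P$_2$) and \eqref{eq.mass}, $|d_t(\gamma v)-d_t(\gamma'v)|\le C\beta^{\eta|v|}$ for all leaves $\gamma,\gamma'$ and words $v$. We apply this with $v$ the last $t$ letters of $u$. Since $\bar\nu$ is invariant,
\[
\sum_{|u|=k}\bar\nu(\Lambda_u)\,d_t(\gamma_0u)\le D_t+C\beta^{\eta t}\le Cr_t\qquad\text{for }k\ge t .
\]
Now \eqref{eq.I} and Lemma~\ref{le.alg}(1) yield
\[
\int\psi\cdot\varphi\circ f^n\,d\mu=\bar R^{-1}\int\Phi_n\,d\nu\lesssim r_n .
\]
Taking $\psi=1$ and letting $n\to\infty$ shows that $\int\varphi\,d\mu=0$. This completes the proof.
\end{proof}

\section{Mean diameters}

In this section we bound $d_n(\gamma)$ uniformly in $\gamma$, and so prove Theorems~\ref{th.A} and~\ref{th.B}.

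\subsection{A contracting word}

Condition (i) contains no uniformity. A Baire category argument shows that the contraction is nevertheless uniform behind one particular word.

\begin{Lemma}\label{le.baire}
Assume \emph{(i)}. There are a word $w_*$, an integer $N$ and a set $X\subset\bar\Lambda$ of full measure such that, for all $\omega\in\Omega$, $x,y\in g_{w_*}X$ and $n\ge0$,
\[
\dist\big(f^{-n}[\omega,x],f^{-n}[\omega,y]\big)\le2Ne^{-n/N}.
\]
\end{Lemma}

\begin{proof}
Fix a metric $d$ on $\bar\Lambda$. The projection $\Lambda\to\bar\Lambda$ is uniformly continuous. So (i) and \eqref{eq.back} imply that, for all $\omega\in\Omega$ and $x,y\in\bar\Lambda$,
\begin{equation}\label{eq.sync}
d(g_wx,g_wy)\to0\quad\text{as $w$ runs through the suffixes of $\omega$.}
\end{equation}
Let $X$ be a minimal nonempty closed set that is mapped into itself by every $g_i$, and fix $x_0\in X$. If $(\omega,y)$ is distributed according to the natural extension and $w$ is the suffix of $\omega$ of length $k$, then $g_wy$ has law $\bar\nu$. Since $d(g_wy,X)\le d(g_wy,g_wx_0)\to0$ as $k\to\infty$, we get $\bar\nu(X)=1$.

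By \eqref{eq.back} and (P$_1$), the map $(\omega,x)\mapsto f^{-n}[\omega,x]$ is continuous. Hence the sets
\[
F_N=\big\{(\omega,x)\in\Omega\times X:\ \dist(f^{-n}[\omega,x],f^{-n}[\omega,x_0])\le Ne^{-n/N}\text{ for all }n\ge0\big\}
\]
are closed. They cover $\Omega\times X$ by (i), so one of them has an interior point. Thus there are $N$, a word $w_0$, and an open ball $U$ of $X$, with centre $z$ and radius $3\ve$, such that
\begin{equation}\label{eq.U}
\diam f^{-n}[\omega w_0,U]\le2Ne^{-n/N}\qquad\text{for all $\omega$ and $n$.}
\end{equation}

It remains to find a word $u$ with $g_uX\subset U$. By \eqref{eq.U} and \eqref{eq.back}, the set $g_{vw_0}U$ has diameter less than $\ve$ for all sufficiently long words $v$. By minimality, there are arbitrarily long $v$ with $d(g_{vw_0}z,z)<\ve$. For such a $v$, the map $H=g_{vw_0}$ sends $U$ into the ball of radius $2\ve$ about $z$. Applying \eqref{eq.sync} to the periodic sequence with period $vw_0$ gives $d(H^kx,H^kz)\to0$ for each $x\in X$. Therefore the increasing open subsets $X\cap H^{-k}U$ cover $X$. By compactness $H^kX\subset U$ for some $k$. We take $u=(vw_0)^k$ and $w_*=w_0u$, and conclude by \eqref{eq.U} and \eqref{eq.back}.
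\end{proof}

Given a word $w_*$, let $W(x)$ be the duration of the shortest prefix of the itinerary of $x$ that contains $w_*$.

\begin{Lemma}\label{le.wait}
For every word $w_*$ we have $m\{W>n\}\lesssim r_n$.
\end{Lemma}

\begin{proof}
Cut the itinerary into blocks of $k=|w_*|$ letters, and let $b$ be a large integer. Put $Y_j=-b$ if the $j$th block is $w_*$, and otherwise let $Y_j$ be its duration. By \eqref{eq.gibbs}, the hypothesis of Lemma~\ref{le.walk} holds with a variable $Y\ge-b$ such that
\[
P\{Y>t\}=\min\big\{1-e^{-K}m_{w_*},\ e^Km\{S_k>t\}\big\}\qquad\text{for }t\ge-b .
\]
Its tail is in $\ca$ by \eqref{eq.geom}, and $EY<0$ for large $b$. Since $W\le h(w_*)+\sup_{j\ge0}\Sigma_j$, the result follows from Lemma~\ref{le.walk}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.A}]
By Proposition~\ref{pr.main}, it suffices to prove that $d_n(\gamma)\le Cr_n$.

Assume (i), and take $w_*$ from Lemma~\ref{le.baire}. Distinct words of equal duration have disjoint cylinders. So the words of duration $j$ that do not contain $w_*$ have total measure at most $m\{W>j\}$. Every marked word of time $n$ has the form $(iv,\ell)$ or $(uw_*v,\ell)$, where $i$ is a letter, $u$ is nonempty and $v$ does not contain $w_*$. In the second case, if $(u,\ell)$ has time $t$, then Lemma~\ref{le.baire} gives $\Delta_\gamma(uw_*v,\ell)\le Ce^{-\eta t/N}$. Using \eqref{eq.gibbs} and \eqref{eq.mass}, we obtain
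\[
d_n(\gamma)\le C\sum_{t=1}^n\big(m\{R\ge t\}+e^{-\eta t/N}\big)\,m\{W>n-t\}.
\]
This is at most $Cr_n$ by Lemmas~\ref{le.wait} and~\ref{le.alg}(1).

Under (ii), it follows from \eqref{eq.gibbs} and \eqref{eq.geom} that
\[
d_n(\gamma)\le C\sum_{t=1}^nm\{R\ge t\}\sum_{k\ge0}\beta^{\eta k}m\{S_k=n-t\}\le Cr_n .
\]
Under (iii), \eqref{eq.mass} gives $d_n(\gamma)\le C\delta_{n-1}^\eta\le Cr_n$. Items (1) and (2) follow by summing the tails.
\end{proof}

\subsection{Recovery}

Let $B$ be integrable and $0<\lambda<\chi$. Put $R^*=R+B/\lambda$ and
\[
Z(x)=\sup_{k\ge0}\big\{S_k(x)+A(w_k(x))/\lambda\big\}\ge0 .
\]
Thus every prefix $v$ of the itinerary of $x$ satisfies
\begin{equation}\label{eq.Z}
A(v)\le\lambda\big(Z(x)-h(v)\big).
\end{equation}

\begin{Lemma}\label{le.Z}
If $(m\{R^*>n\})_{n\ge0}\in\ca$, then $m\{Z>n\}\lesssim r_n$.
\end{Lemma}

\begin{proof}
Let $V_N=S_N+A(w_N)/\lambda$ and $U_N=\sum_{j<N}R^*\circ G^j$. The sequence $V_N$ is subadditive, $V_N\le U_N$, and $V_N/N\to\bar R(1-\chi/\lambda)<0$ almost everywhere. Choose $a>0$ such that this limit is less than $-a$. Choose $b>a+\int R^*d\bar\nu$, and put
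\[
Y_1=\big\lceil\max\{V_N,\,U_N-bN\}\big\rceil,\qquad Y_j=Y_1\circ G^{(j-1)N}.
\]
As $N\to\infty$, the functions $(Y_1/N+a)^+$ tend to $0$ almost everywhere. They are bounded by the uniformly integrable functions $U_N/N+a+1$, so they also tend to $0$ in $L^1(m)$.

Let $P\{Y>t\}=\min\{1,e^Km\{Y_1>t\}\}$. For large $N$, which we now fix,
\[
EY\le-aN+e^K\int(Y_1+aN)^+dm<0 .
\]
The tail of $U_N$ is in $\ca$, by Lemma~\ref{le.walk}(1) applied to the variables $\lceil R^*\rceil\circ G^j$. Hence so is the tail of $Y$. Each $Y_j$ depends only on the $j$th block of $N$ letters, so by \eqref{eq.gibbs} Lemma~\ref{le.walk}(2) applies. Finally, for $jN<k\le(j+1)N$, subadditivity gives
\[
V_k\le Y_1+\dots+Y_j+U_N\circ G^{jN}\le\Sigma_{j+1}+bN .
\]
Hence $Z\le bN+\sup_{j\ge0}\Sigma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.B}]
Condition \eqref{eq.tail} holds because $R\le R^*$. Let $(iv,\ell)$ be a marked word of time $n$, and let $x\in\Lambda_v$. By \eqref{eq.Z},
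\[
\diam f^\ell(\Lambda_{iv}\cap\gamma)\le Ce^{B_i+A(v)}\le Ce^{\lambda(R^*_i-\ell+Z(x)-n)} .
\]
Together with \eqref{eq.gibbs}, this gives
\[
d_n(\gamma)\le C\sum_i\sum_{\ell<R_i}m_i\int P\big\{R_i^*-\ell+Z(x)+\mathcal E>n\big\}\,dm(x),
\]
where $\mathcal E$ is an exponential random variable of parameter $\lambda\eta$. The right hand side is the tail of a convolution of three finite measures. The first has tail
\[
\sum_im_i\,\#\{\ell<R_i: R_i^*-\ell>n\}\le\int(R^*-n+1)^+dm\lesssim r_n .
\]
The second has tail $\lesssim r_n$ by Lemma~\ref{le.Z}, and the third has an exponential tail. After rounding up to integers, Lemma~\ref{le.alg}(1) yields $d_n(\gamma)\le Cr_n$, and Proposition~\ref{pr.main} applies.

If $B\le LR+C$, then $R^*\le(1+L/\lambda)R+C$. So we may take $r_n=e^{-c'n^\zeta}$ for any $0<c'<c(1+L/\lambda)^{-\zeta}$. Letting $\lambda$ tend to $\chi$ proves the last assertion.
\end{proof}

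\section{Smooth diffeomorphisms}

Here we prove Theorem~\ref{th.C}, whose hypotheses we assume throughout the section. We choose $\gamma_0$ to be a $C^\infty$ leaf, and let $d$ be its dimension. The idea is that a smooth map cannot stretch most of a set exponentially while keeping that set small. So one contracting piece of itinerary is enough, wherever it occurs.

\subsection{Small backward orbits}

\begin{Lemma}\label{le.small}
For each $\delta>0$ there is a word $w_*$ such that $\diam f^{-n}(\gamma w_*)\le\delta$ for every leaf $\gamma$ and every $n\ge h(w_*)$.
\end{Lemma}

\begin{proof}
The closed sets $\{\omega:\diam f^{-n}\gamma_\omega\le\delta\text{ for all }n\ge N\}$ cover $\Omega$. By Baire's theorem, one of them contains all sequences ending with some word $w_*$. We lengthen $w_*$ on the left so that $h(w_*)\ge N$.
\end{proof}

\begin{Lemma}\label{le.chi}
We have $\chi>0$.
\end{Lemma}

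\begin{proof}
Since $f^{-1}$ is Lipschitz, $B\le LR$ for some $L$, so $\chi$ is defined. For $y$ in a leaf $\gamma$, let $\phi_j(y)=\log\|(Df^j|T_y\gamma)^{-1}\|$. This function is continuous on the union of the leaves, and $|\phi_j|\le Cj$. The exponents are positive, so $\int\phi_{S_N}d\nu<0$ for some $N$. By dominated convergence, there is $\delta>0$ such that
\[
\phi^\delta(x)=\sup\big\{\phi_{S_N(x)}(y):\ \dist(x,y)\le2\delta\big\}
\]
has negative integral. Take $w_*$ from Lemma~\ref{le.small}.

Let $x$ be $\nu$-typical and $w=w_{kN}(x)$. Let $\gamma$ be any leaf, $x'=\gamma^s(x)\cap\gamma$ and $y\in f^{-h(w)}(\gamma w)$. The orbits of $y$ and $x'$ are $\delta$-close until the last occurrence of $w_*$ in $w$ begins. The orbits of $x'$ and $x$ are $\delta$-close after a bounded number of returns. Cut $w$ into $k$ blocks of $N$ letters. By the ergodic theorem, the blocks at whose start one of these properties may fail have total duration $o(k)$. The chain rule gives
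\[
\phi_{h(w)}(y)\le\sum_{j<k}\phi^\delta\big((f^R)^{jN}x\big)+o(k),
\]
uniformly in $\gamma$ and $y$. The leaves are uniformly bi-Lipschitz images of a disk, so $A(w)$ satisfies the same bound. On a set of positive measure, the right hand side divided by $k$ has a negative limit. Since $\chi$ is constant, it is positive.
\end{proof}

We use the following form of Yomdin's reparametrization theorem; see \cite{Yo,Gr} and also \cite{Bu}. Derivatives are computed in a fixed embedding of $M$ in a Euclidean space.

\begin{T}[Yomdin]\label{th.Y}
Let $f$ be a $C^\infty$ map of a compact manifold $M$, let $\sigma\colon[0,1]^d\to M$ be $C^\infty$, and let $\ve>0$. There are $\delta,C>0$ with the following property. For all $x\in M$ and $k\ge0$, the set
\[
\big\{t:\ \dist(f^j\sigma(t),f^jx)\le\delta\text{ for }0\le j\le k\big\}
\]
is covered by the images of at most $Ce^{\ve k}$ continuous maps $\vartheta\colon[0,1]^d\to[0,1]^d$, of class $C^2$ in the interior, such that $\|D(f^j\sigma\vartheta)\|\le1$ for $0\le j\le k$ and $\|D^2(f^k\sigma\vartheta)\|\le1$.
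\end{T}

\begin{Lemma}\label{le.Y}
Given $\ve>0$, there are a word $w_*$ and $C>0$ with the following property. For every word $u$ and every $0<\tau<1$ there is a set $E\subset\gamma_0u$ with $m_{\gamma_0u}(E)\le C\tau e^{\ve h(u)}$ such that
\[
\dist(f^{-j}x,f^{-j}y)\le C\tau^{-2}\dist(x,y)
\]
whenever $x\in(\Lambda_{w_*}\cap\gamma_0u)\setminus E$, $y\in\gamma_0u$ and $0\le j\le h(u)$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a smooth map of the cube onto $\gamma_0$. Take $\delta$ from Theorem~\ref{th.Y}, and then $w_*$ from Lemma~\ref{le.small}. Put $k=h(u)$. The iterates of $\Lambda_{uw_*}\cap\gamma_0$ up to time $k$ have diameter at most $\delta$. Hence $\Lambda_{w_*}\cap\gamma_0u$ is covered by the images of at most $Ce^{\ve k}$ maps $F=f^k\sigma\vartheta$ as in Theorem~\ref{th.Y}.

Let $E$ consist of the points $F(t)\in\gamma_0u$ for which $t$ is within $\tau$ of the boundary of the cube, or the $d$-dimensional Jacobian of $F$ at $t$ is less than $\tau$. By the area formula, $E$ has volume at most $C\tau e^{\ve k}$. Since $\inf_\gamma\leb_\gamma(\Lambda)>0$, the same bound holds for $m_{\gamma_0u}(E)$.

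Let $x=F(t)\notin E$. All singular values of $DF(t)$ lie in $[\tau,1]$. On the ball of radius $\tau/2$ about $t$ they are therefore at least $\tau/2$, and there $F$ is a local diffeomorphism into the disk $f^k\gamma_0$. Join $x$ to $y$ by a path in $\gamma_0u$ of length $l\le C\dist(x,y)$. If $l<\tau^2/4$, this path lifts through $F$ to a path of length at most $2l/\tau$. As $f^{k-j}\sigma\vartheta$ is $1$-Lipschitz, we get $\dist(f^{-j}x,f^{-j}y)\le2l/\tau$. If $l\ge\tau^2/4$, the conclusion holds because $M$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{th.C}}

Fix $0<c'<c$ and $0<\lambda<\chi$. By Proposition~\ref{pr.main}, it suffices to show that $D_n\lesssim e^{-c'n^\zeta}$.

\subsubsection*{Step 1}
Fix for the moment a word $w_*$, and let $T$ be a large integer. An \emph{attempt} is the shortest prefix of an itinerary that has duration greater than $T$. It \emph{succeeds} if it contains a subword $w_*v$ with $A(v)\le-\lambda T/4$.

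Suppose that $W\le T/4$. Suppose also that the itinerary following the first occurrence of $w_*$ has $Z\le T/4$, and that none of its first $T$ letters lasts longer than $T/4$. Then its longest prefix $v$ of duration at most $3T/4$ has $h(v)\ge T/2$, and the attempt succeeds by \eqref{eq.Z}.

Now apply Lemma~\ref{le.wait} and Lemma~\ref{le.Z}, with $R^*\le(1+L/\lambda)R$, and use \eqref{eq.gibbs}. We find $c_1>0$ such that, for large $T$ and conditionally on any preceding word, an attempt fails with probability at most $e^{-c_1T^\zeta}$. The word $w_*$ affects only the multiplicative constant in Lemma~\ref{le.wait}, so $c_1$ does not depend on $w_*$.

\subsubsection*{Step 2}
We choose the constants. Lemma~\ref{le.walk}(2), applied to the return times minus a large integer, gives $b>0$ such that
\[
\bar\nu\{S_n>bn\}\lesssim e^{-c'n^\zeta}.
\]
For $\ve_1>0$ let $J=\lceil c/(c_1\ve_1^\zeta)\rceil$. Since $\zeta<1$, we have $J\ve_1\to0$ as $\ve_1\to0$. Fix $\ve_1$ with $J\ve_1<1$ and $c(1-J\ve_1)^\zeta>c'$. Next fix $\ve>0$ with $2(b+3)\ve<\lambda\ve_1/4$, and take $w_*$ from Lemma~\ref{le.Y}. For large $n$ put
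\[
T=\lceil\ve_1n\rceil,\qquad \tau=e^{-(b+3)\ve n}.
\]
By \eqref{eq.mass} and the choice of $b$, it is enough to bound $d_n(\gamma)$ for $\gamma=\gamma_0u$ with $h(u)\le bn$.

\subsubsection*{Step 3}
Consider the pairs $(x,\ell)$ with $x\in\Lambda\cap\gamma$ and $0\le\ell<R(x)$, with the product of $m_\gamma$ and counting measure. After the first letter of $x$, make $J$ consecutive attempts. We discard four sets of pairs.
\begin{enumerate}
\item[(a)] The pairs with $\ell>n$. They have measure at most $\int(R-n)^+dm\lesssim e^{-c'n^\zeta}$.
\item[(b)] The pairs for which all $J$ attempts fail. They have measure at most $Ce^{-Jc_1T^\zeta}\le Ce^{-cn^\zeta}$.
\item[(c)] The pairs for which the attempts are not completed by time $n+\ell$.
\item[(d)] The pairs for which some nonempty prefix $w'$ of the itinerary has $h(w')\le2n$ and $f^{h(w')}x$ lies in the set $E$ that Lemma~\ref{le.Y} associates to $uw'$ and $\tau$.
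\end{enumerate}
Each set $E$ in (d) has measure at most $Ce^{-\ve n}$. Summing over the length of $w'$ and using \eqref{eq.gibbs}, we see that (d) has measure at most $Cne^{-\ve n}$.

For (c), let $O_0=R(x)-\ell$, and let $O_j$ be the duration of the last letter of the $j$th attempt. On (c) there are integers $t_0,\dots,t_J\ge0$ with sum $n-JT$ such that $O_j\ge t_j$ for every $j$. The set $\{O_0\ge t_0\}$ has measure at most $Cne^{-ct_0^\zeta}$. An attempt has at most $T+1$ letters, so the conditional probability of $O_j\ge t_j$, given the letters before the $j$th attempt, is at most $Cne^{-ct_j^\zeta}$. Since $\sum t_j^\zeta\ge(\sum t_j)^\zeta$, the measure of (c) is at most
\[
Cn^{2J+1}e^{-c(n-JT)^\zeta}\lesssim e^{-c'n^\zeta}.
\]

\subsubsection*{Step 4}
Let $(w,\ell)$ be a marked word of time $n$, and suppose that some pair $(x,\ell)$ with $x\in\Lambda_w\cap\gamma$ has not been discarded. Then $w$ begins with $w'w_*v$, where $w'$ is nonempty, $h(w')\le2n$ and $A(v)\le-\lambda T/4$. The set $f^{h(w')}(\Lambda_w\cap\gamma)$ lies in $\Lambda_{w_*v}\cap\gamma w'$, so its diameter is at most $Ce^{-\lambda T/4}$. It contains the point $f^{h(w')}x$, which is not in $E$. Lemma~\ref{le.Y} gives
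\[
\diam f^\ell(\Lambda_w\cap\gamma)\le C\tau^{-2}e^{-\lambda T/4},
\]
which is exponentially small in $n$ by the choice of $\ve$. The other marked words of time $n$ consist of discarded pairs only. Hence $d_n(\gamma)\le Ce^{-c'n^\zeta}$, as required. \qed

\section{A baker's map with spirals}

Here we prove Theorem~\ref{th.D}.

\subsection{Construction}

We start from a partition of $[0,1]$ into intervals $I_i$ and return times $R_i$ with greatest common divisor $1$ and $\sum R_i|I_i|<\infty$. We also take radii $b_i\le1$ with $\sum R_ib_i<\infty$, and integers $N_{i,\ell}\ge1$ for $0<\ell<R_i$.

Choose pairwise disjoint closed intervals $J_i\subset[0,1]$ with $|J_i|\le2^{-R_i}$, $0\in J_1$ and $1\in J_2$, accumulating only at the right endpoint of $J_1$. Let $G_i\colon I_i\to[0,1]$ and $\sigma_i\colon[0,1]\to J_i$ be the increasing affine bijections. The limit set of the maps $\sigma_i$ is compact, because it contains the accumulation point $\sigma_1(1)$. Let $\Gamma^u$ consist of the horizontal segments of the unit square at the heights in this limit set. Let $\Gamma^s$ consist of all the vertical segments.

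Place the square in a large flat torus $M$. At distance at least $1$ from it, place pairwise disjoint disks of radius $4b_i$ and centres $z_{i,\ell}$, for $0<\ell<R_i$. For $(x,y)\in I_i\times[0,1]$ prescribe, in complex notation,
\begin{align*}
f^\ell(x,y)&=z_{i,\ell}+b_i\,(1+G_ix+\ve_iy)\exp\big(2\pi\sqrt{-1}\,N_{i,\ell}\,G_ix\big),\qquad0<\ell<R_i,\\
f^{R_i}(x,y)&=(G_ix,\sigma_iy).
\end{align*}
Here $\ve_i>0$ is smaller than $2^{-R_i}$ and than every $1/N_{i,\ell}$. The first formula is an embedding: equal angles force the values of $G_ix$ to differ by a multiple of $1/N_{i,\ell}$, while equal radii force them to differ by at most $\ve_i$. So these formulas define an injective piecewise smooth map, which we extend by the identity to the rest of $M$.

The map $f^R$ is an affine baker's map, so (P$_1$) and (P$_4$) hold. Stable leaves have length at most $2^{-n}$ after $n$ steps. The partial products in (P$_3$) equal $1$ at return times, and between returns they differ from $1$ by at most a constant times the vertical distance at the last return. So (P$_3$) holds with $u=1$. The measure $m=\bar\nu$ is Lebesgue measure, the letters are independent, and $R$ is the first return time to the square. At level $\ell>0$, the position on a leaf is a Lipschitz function of $G_ix$ with constant at most
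\begin{equation}\label{eq.lip}
20\,b_iN_{i,\ell}.
\end{equation}

The basic choice of intervals and times is
\begin{equation}\label{eq.choice}
I_i=[2^{-i},2^{1-i}),\qquad R_1=1,\qquad R_i=\big\lceil(c^{-1}i\log2)^{1/\zeta}\big\rceil\quad(i\ge2).
\end{equation}
It gives $m\{R>n\}\approx e^{-cn^\zeta}$.

\subsection{The first example}

Divide each $I_i$ in \eqref{eq.choice} into $2^{R_i}$ equal intervals with the same return time, and relabel. Take $N_{i,\ell}=1$ and $b_i\le2^{-R_i}$. By \eqref{eq.lip}, $\diam f^\ell(\Lambda_w\cap\gamma)\le20\cdot2^{-h(w)}$ for all marked words, so (i), (ii) and (iii) hold.

Let $r_n\approx n^{1-\zeta}e^{-cn^\zeta}$. Take $\varphi$ smooth, equal to $1$ on the square and to $0$ on the disks. If $u_n$ is the probability that $n$ is one of the times $S_k$, then $\cc_n(\varphi,\varphi;\mu)=\bar R^{-1}|u_n-\bar R^{-1}|$. Decomposing according to the last return gives $\sum_{j\le n}m\{R>j\}u_{n-j}=1$. Therefore
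\[
\sum_{j=0}^nm\{R>j\}\big(u_{n-j}-\bar R^{-1}\big)=\bar R^{-1}\sum_{j>n}m\{R>j\}\approx r_n .
\]
If $u_n-\bar R^{-1}$ were $o(r_n)$, then the left hand side would be $o(r_n)$, by Lemma~\ref{le.alg}(1) and because $m\{R>n\}=o(r_n)$. This contradiction proves (1).

\subsection{The second example}

Keep \eqref{eq.choice}, and take
\[
b_i=R_i^{-3},\qquad N_{i,\ell}=2^{\lfloor L(R_i-\ell)/\log2\rfloor}.
\]
By \eqref{eq.lip}, $B\le LR+\log20$. Write $\langle w\rangle$ for the sum of the letters of $w$. The cylinder $\Lambda_w$ lies over a dyadic interval $I_w$ of length $2^{-\langle w\rangle}$, on which $G^{|w|}x=2^{\langle w\rangle}x\bmod1$. Hence $A(w)=-\langle w\rangle\log2$. A letter has mean value $2$, so $\chi=2\log2/\bar R$.

The diameter of $f^\ell(\Lambda_{iv}\cap\gamma)$ is at most $\max\{2^{-i},6b_i\}$, which tends to $0$ as $i\to\infty$. It is also at most $e^{B_i}2^{-\langle v\rangle}$, which for fixed $i$ tends to $0$ as $h(v)\to\infty$. Thus $\delta_n\to0$.

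Take $\varphi$ smooth, equal to $\sin2\pi x$ on the square and to $0$ on the disks. Then $\int\varphi\,d\mu=0$. For large $j$ write $N_{j,1}=2^{k_j}$. Let $\psi_j(z)=\operatorname{sgn}\operatorname{Im}(z-z_{j,1})$ on the disk centred at $z_{j,1}$, and $\psi_j=0$ elsewhere. For $t\ge1$,
\[
\int\psi_j\cdot\varphi\circ f^{R_j-1+t}\,d\mu
=\frac{2^{-j}}{\bar R}\sum_{h(w)=t}\int_{I_w}\operatorname{sgn}\big(\sin(2\pi2^{k_j}x)\big)\sin\big(2\pi2^{\langle w\rangle}x\big)\,dx .
\]
If $\langle w\rangle>k_j$, the sign is constant on $I_w$ and the integral vanishes. If $\langle w\rangle<k_j$, translation by $|I_w|/2$ preserves the first factor and reverses the second, so the integral vanishes again. If $\langle w\rangle=k_j$, it equals $2|I_w|/\pi$. Therefore
\[
\int\psi_j\cdot\varphi\circ f^{R_j-1+t}\,d\mu=\frac{2^{1-j}}{\pi\bar R}\,P_j(t),
\qquad P_j(t)=\sum_{\langle w\rangle=k_j,\ h(w)=t}|I_w| .
\]
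There are $2^{k_j-1}$ words with $\langle w\rangle=k_j$, so $\sum_tP_j(t)=\frac12$. By the law of large numbers, $h(w)/\langle w\rangle\to\bar R/2$ along almost every itinerary. Hence, for large $j$, a mass of at least $\frac14$ is carried by a window of length $o(k_j)$ around $k_j\bar R/2$. So there are times $t_j\sim k_j\bar R/2\sim LR_j/\chi$ with $P_j(t_j)\ge1/k_j$. Put
\[
n_j=R_j-1+t_j\sim(1+L/\chi)R_j .
\]

We now smooth $\psi_j$. Change it on a set of angles of measure $k_j^{-2}$, and cut it off near the centre and the boundary of its disk, where $\mu$ has no mass. This gives a function $\tilde\psi_j\in C^\infty$, bounded by $1$, each of whose $C^k$ norms grows at most polynomially in $j$. The angle is uniformly distributed under $\mu$, so for large $j$
\[
\int\tilde\psi_j\cdot\varphi\circ f^{n_j}\,d\mu\ge\frac{2^{-j}}{\pi\bar R\,k_j}.
\]
Consequently the linear functionals $\psi\mapsto2^je^{\sqrt j}\int\psi\cdot\varphi\circ f^{n_j}d\mu$ are not equicontinuous on the Fr\'echet space $C^\infty(M)$. By the Banach--Steinhaus theorem, they are unbounded at some $\psi\in C^\infty(M)$. For infinitely many $j$ we then have
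\[
\log\cc_{n_j}(\varphi,\psi;\mu)\ge-j\log2-\sqrt j\sim-cR_j^\zeta\sim-c\,(1+L/\chi)^{-\zeta}n_j^\zeta .
\]
The opposite inequality for the upper limit is Theorem~\ref{th.B}. This proves (2). \qed

\appendix
\section{Subexponential sequences}

We use three standard facts about a subexponential random variable $X$; see \cite[Chapter~3]{FKZ}. First, $P\{X>n+1\}\sim P\{X>n\}$. Second, a variable whose tail is asymptotic to a positive multiple of the tail of $X$ is also subexponential. Third, Kesten's bound holds: for each $\ve>0$ there is $C$ such that independent copies of $X$ satisfy
\begin{equation}\label{eq.kesten}
P\{X_1+\dots+X_k>n\}\le C(1+\ve)^kP\{X>n\}\qquad\text{for all }k,n .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le.alg}]
By the first fact, exponentially decaying sequences belong to $\ca$. By the second, any finite collection of probability distributions in $\ca$ is stochastically dominated by one subexponential variable with tail $\approx r_n$. Apply this to the normalized absolute values of the sequences. Then \eqref{eq.kesten} with $k=2$ shows that $\ca$ is closed under convolution, and that
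\[
|(a*x)_n|\le CP\{X_1+X_2>n\}\lesssim r_n .
\]
Item (2) follows from \eqref{eq.kesten} with $(1+\ve)\sum|a_n|<1$.

For (3), Wiener's lemma provides an inverse of $a$ in $\ell^1(\mathbb N\cup\{0\})$. Truncating it, we get a finitely supported sequence $b$ with $\|1-a*b\|_{\ell^1}<1$, where $1$ is the unit for convolution. By (2), the inverse $b*\sum_k(1-a*b)^{*k}$ belongs to $\ca$.
\end{proof}

For the class of exponentially decaying sequences, items (1) and (2) follow by evaluating generating functions at a point slightly larger than $1$. Item (3) then follows as above. This justifies Remark~\ref{re.exp}.

\begin{proof}[Proof of Lemma~\ref{le.walk}]
Using conditional quantile functions, we can realize the $Y_j$ together with independent copies $Y_j'\ge Y_j$ of $Y$. So we may assume that the $Y_j$ are themselves independent copies of $Y$.

For (1), let $p$ be the law of $Y$ and $q_n=P\{Y>n\}$. Both belong to $\ca$. The tail of $\Sigma_k$ is $q*\sum_{j<k}p^{*j}$. Hence the sequence in question equals
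\[
\frac{\theta}{1-\theta}\;q*\sum_{j\ge0}(\theta p)^{*j},
\]
which is in $\ca$ by Lemma~\ref{le.alg}.

For (2), let $a_n$ be the probability that the walk becomes positive and that its first positive value is $n$. The walk tends to $-\infty$, so $\sum a_n<1$. For the same reason, the expected number of visits to any integer is bounded by a constant $U$. Decomposing according to the last step, we get
\[
a_n\le U\sum_{x\le0}P\{Y=n-x\}=U\,P\{Y\ge n\},
\]
so $a\in\ca$. By the strong Markov property, the law of $\sup_{k\ge0}\Sigma_k$ is $(1-\sum a_n)\sum_ka^{*k}$. It belongs to $\ca$ by Lemma~\ref{le.alg}(2).
\end{proof}

\end{document}
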